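\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\title[Banach lattices without the BAP]{On a class of Banach lattices\\
without the bounded approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\G}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\CC}{{\mathcal C}}
\DeclareMathOperator*{\Lim}{Lim}
\DeclareMathOperator{\dist}{dist}
\begin{document}

\begin{abstract}
We prove that the approximation property does not imply the bounded
approximation property for Banach lattices. The counterexample can be
taken separable and order continuous, or else the bidual of a space with
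a shrinking unconditional basis. In fact, whenever $1\le\lambda<D$, each
of the spaces $C(\{0,1\}^{\mathbb N})$, $L^1[0,1]$ and $\ell^\infty$
has a lattice norm which is $D$-equivalent to the usual one and fails
the $\lambda$-bounded approximation property, and this range of
constants is optimal. We also show that every Banach space containing
$\ell^1$ fails the metric approximation property for a dense open set
of equivalent norms. It follows that a Banach lattice has the metric
approximation property in every equivalent norm if and only if its dual
has the approximation property and the Radon--Nikodym property.
\end{abstract}
\maketitle

\section{Introduction}

A classical theorem of Grothendieck (\cite{groth}) asserts that if the
identity of a reflexive space, or of a separable dual space, can be
approximated by finite rank operators, then these operators can be
chosen contractive. More generally, this holds for every space which
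has the Radon--Nikodym property and is contractively complemented in
its bidual (\cite{du}). In particular it holds for every Banach lattice
with the Radon--Nikodym property, because such a lattice is a
projection band in its bidual (\cite[1.c.4]{lt}).

To fix the terminology, a Banach space $X$ has the \emph{approximation
property} (AP) if its identity is a limit of finite rank operators,
uniformly on compact sets. It has the \emph{$\lambda$-bounded
approximation property} ($\lambda$-BAP) if the operators can be taken
of norm at most $\lambda$. One says BAP when $\lambda$ is not
specified, and \emph{metric approximation property} (MAP) when
$\lambda=1$. A Banach lattice has the \emph{positive} AP if the
approximating operators can be taken positive. All spaces in this paper
are real.

Soon after Enflo's example of a space without the AP (\cite{enflo}),
Figiel and Johnson showed that the AP does not imply the BAP
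(\cite{fj}), and Szankowski constructed a Banach lattice without the AP
(\cite{sz}). The method of \cite{fj} consists in renorming a space whose
dual fails the BAP, and it does not respect order. Whether a dual space
with the AP has the MAP, and whether $\ell^1$ has the MAP in every
equivalent norm (Problems 3.8 and 3.12 in \cite{casazza}), were decided
only recently. The negative solution in \cite{openai} of a problem of
Kalton on Lipschitz-free spaces provides, for every $\lambda$, an
equivalent norm on $\ell^1$ without the $\lambda$-BAP (see
\cite[Question 1]{go} for the connection between the problems). Ma
deduced that a separable space and its dual can both have the AP and
fail the BAP (\cite{ma}). By the theorem recalled above, none of these
norms on $\ell^1$ is a lattice norm, for any ordering. To our knowledge,
it has remained open whether a Banach lattice with the AP must have the
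BAP, or even the MAP.

We answer these questions in the negative. The lattices we use are
classical function spaces, with a norm given by an explicit formula
which involves a Bernoulli shift. The basic result is the following.

\begin{thm*}
Let $1\le\lambda<D$. There exist a non-atomic probability measure $\mu$
of full support on a Cantor set $\Om$ and a weak$^*$ lower
semicontinuous lattice norm $\|\cdot\|_D$ on $L^\infty(\mu)$, with
\[
\|a\|_\infty\le\|a\|_D\le D\|a\|_\infty ,
\]
such that the inclusion $C(\Om)\to L^\infty(\mu)$ is not a
point-weak$^*$ limit of finite rank operators $T$ satisfying
$\|Ta\|_D\le\lambda\|a\|_D$ for all $a\in C(\Om)$.
\end{thm*}

Call two norms $D$-equivalent if the supremum of their ratio is at most
$D$ times its infimum. From the Theorem one obtains lattice norms on
three classical spaces.

\begin{cor}\label{cor:classical}
Let $1\le\lambda<D$. Each of the Banach lattices
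$C(\{0,1\}^{\mathbb N})$, $L^1[0,1]$ and $\ell^\infty$ admits a lattice
norm which is $D$-equivalent to the usual one and fails the
$\lambda$-BAP.
\end{cor}

These spaces have the MAP, hence the $D$-BAP in every $D$-equivalent
norm, so the condition $\lambda<D$ cannot be relaxed. Letting $\lambda$
tend to infinity and taking direct sums, we get the announced
counterexamples.

\begin{cor}\label{cor:lattice}
There is a separable order continuous Banach lattice which has the
positive AP and fails the BAP. There is also a space $Z$ with a
shrinking $1$-unconditional basis such that all the iterated duals of
$Z$ have the positive AP, while $Z^{**}$ fails the BAP.
\end{cor}

The estimate behind the Theorem is stable under small errors, and for
this reason it can be pulled back along a quotient map. This gives a
result which has nothing to do with order.

\begin{cor}\label{cor:ell1}
Let $X$ be a Banach space containing an isomorphic copy of $\ell^1$.
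\begin{enumerate}
\item For every $\lambda\ge1$, there is an equivalent norm on $X$ which
fails the $\lambda$-BAP.
\item The norms which fail the MAP form a dense open subset of the set
of all equivalent norms on $X$.
\end{enumerate}
\end{cor}

When $X=\ell^1$, and hence when the copy of $\ell^1$ is complemented,
part (1) is the result of \cite{openai} quoted above. We do not use that
result, and we need no complementation. For Banach lattices,
Corollary~\ref{cor:ell1} shows that the Radon--Nikodym hypothesis in
Grothendieck's theorem is necessary, in the following sense.

\begin{cor}\label{cor:converse}
For a Banach lattice $X$, the following are equivalent.
\begin{enumerate}
\item $X$ has the MAP in every equivalent norm.
\item For some $\lambda$, $X$ has the $\lambda$-BAP in every equivalent
norm.
\item $X^*$ has the AP and the Radon--Nikodym property.
\end{enumerate}
\end{cor}

The idea of the proof comes from the work of Ozawa and Popa on Cartan
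subalgebras (\cite[Theorem 3.5]{op}). Let $A=L^\infty(\Om,\mu)$ be a
subalgebra of a tracial von Neumann algebra $M$. They associate with a
normal finite rank map $\phi$ on $M$ the functional
$a\otimes b\mapsto\tau(\phi(a)b)$, which is a measure on
$\Om\times\Om$. This measure is absolutely continuous, because $\phi$
has finite rank. It lives near the diagonal when $\phi$ is close to the
identity. If moreover $\phi$ is completely contractive, then the measure
is almost invariant under each unitary $u$ normalizing $A$, as one sees
by working in the amenable algebra generated by $A$ and $u$. For a
Bernoulli shift of a non-amenable group these three properties are
incompatible, so the corresponding wreath product fails the complete
metric approximation property. Ozawa extended this argument to arbitrary
completely bounded norms in \cite{ozawa}.

We run the same scheme with a lattice norm in place of the ambient von
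Neumann algebra. The acting group is a free product of finite groups
$H_1,\dots,H_k$, and the norm of a function is its largest $\ell^1$-norm
on an orbit of one of the $H_i$. There are two steps. In the first, we
show that the part near the diagonal of the measure associated with a
finite rank operator $T$ is dominated, for each $i$, by an
$H_i$-invariant measure of mass at most $\|T\|$
(Proposition~\ref{prop:dom}). This takes the place of almost invariance,
and it requires neither contractivity nor any matrix norm. In the
second, we show that absolute continuity forces these $k$ dominating
measures to have large total mass (Proposition~\ref{prop:mass}). Here we
use subcritical percolation and the orientation of a finite forest
towards its roots, a counting device familiar from the theory of cost
(\cite{gab}). It is this exact count that yields the optimal constants.

Section~\ref{sec:prelim} contains the facts we quote and the definition
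of the norms. The two steps are carried out in
Section~\ref{sec:diagonal}, and the results stated above are proved in
Section~\ref{sec:main}. In Section~\ref{sec:optimal} we construct finite
rank approximations which asymptotically attain our lower bound.

\section{Preliminaries}\label{sec:prelim}

\subsection{Approximation properties}
The following known results will be used only to derive the corollaries.

\begin{thm}\label{thm:known}
Let $X$ be a Banach space.
\begin{enumerate}
\item The $\lambda$-BAP passes from $X^*$ to $X$, and from $X$ to the
range of any contractive projection on $X$.
\item If $X^*$ has the AP and the Radon--Nikodym property, then $X^*$
has the MAP.
\item If for some $\lambda$ the space $X$ has the $\lambda$-BAP in every
equivalent norm, then $X^*$ has the BAP.
\item If $X$ is a Banach lattice which contains no isomorphic copy of
$\ell^1$, then $X^*$ has the Radon--Nikodym property.
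\item If $X$ contains an isomorphic copy of $\ell^1$ and $s>0$, then
there is a sequence $(e_n)$ in $X$ such that
\begin{equation}\label{eq:james}
(1+s)^{-1}\sum_n|\alpha_n|\le\Bigl\|\sum_n\alpha_ne_n\Bigr\|
\le\sum_n|\alpha_n|\qquad\text{for all }(\alpha_n)\in\ell^1.
\end{equation}
\end{enumerate}
\end{thm}

For (1) see \cite{casazza}, and for (2) see \cite[VIII.4]{du}.
Assertion (3) is from \cite{fj}, and it extends a theorem of Johnson
for $\lambda=1$ (\cite{johnson}). Assertion (4) is due to Lotz (see
\cite[Section 5.4]{mn}), and (5) to James (\cite{james}). We also recall
that $c_0$, the $C(K)$-spaces and the $L^1$-spaces have the MAP, with
positive approximating operators.

\subsection{Measures and $L^\infty$-spaces}\label{sec:measures}
For a signed measure $\rho$ on a compact metric space $\Om$, we write
$\rho(a)=\int a\,d\rho$ and denote by $\|\rho\|$ the total variation
norm. The supremum of finitely many positive measures is denoted by
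$\bigvee$. It is obtained by taking the pointwise maximum of their
densities with respect to any dominating measure. The duality between
$\ell^1_n$ and $\ell^\infty_n$ gives
\begin{equation}\label{eq:sup}
\Bigl\|\bigvee_{j=1}^n|\rho_j|\Bigr\|
=\sup\Bigl\{\sum_{j=1}^n\rho_j(b_j):
b_j\in C(\Om),\ \sum_{j=1}^n|b_j|\le1\Bigr\}.
\end{equation}

Let $\mu$ be a probability measure and $Y_0\subset Y$ be Banach spaces.
Since $L^\infty(\mu)$ is injective, every operator
$R\colon Y_0\to L^\infty(\mu)$ extends to $Y$ with the same norm. If $R$
has finite rank, then it also has a \emph{finite rank} extension of norm
at most $2\|R\|$. Indeed, its range lies in a subspace of
$L^\infty(\mu)$ which is $2$-isomorphic to some $\ell^\infty_n$, and one
applies the Hahn--Banach theorem to each coordinate.

\subsection{A lattice norm on a Bernoulli shift}\label{sec:shift}
Fix integers $d,k\ge2$. Let $H_1,\dots,H_k$ be cyclic groups of order
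$d$, and put
\[
\G=H_1*\cdots*H_k,\qquad B=H_1\cup\dots\cup H_k\subset\G .
\]
Fix also an integer $N\ge|B|$. Let $\Om=\{1,\dots,N\}^\G$, with the
uniform product measure $\mu$ and the measure preserving action
$(gx)(\gamma)=x(g^{-1}\gamma)$. Since $\G$ is infinite, $\Om$ is a
Cantor set, $\mu$ is non-atomic, and almost every point has trivial
stabilizer. Since $\mu$ has full support, we may view $C(\Om)$ as a
subspace of $L^\infty(\mu)$. For $a\in L^\infty(\mu)$, define
\begin{equation}\label{eq:p}
p(a)=\max_{1\le i\le k}\Bigl\|\sum_{h\in H_i}|a|\circ h\Bigr\|_\infty .
\end{equation}
This is a lattice norm, and $\|a\|_\infty\le p(a)\le d\|a\|_\infty$. It
is weak$^*$ lower semicontinuous, being the maximum of the seminorms
$\|\sum_{h\in H_i}\pm a\circ h\|_\infty$.

Each injective map $c\colon B\to\{1,\dots,N\}$ determines a clopen
cylinder $\{x\in\Om:x|_B=c\}$. We denote by $\CC$ the finite family of
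these pairwise disjoint cylinders, and by $\Om_0$ their union. Note that
$\mu(\Om_0)\ge1-|B|^2/N$. The constant which governs our estimates is
\begin{equation}\label{eq:theta}
\theta=d\Bigl(1-\frac1k\Bigr)\mu(\Om_0).
\end{equation}
For a given $d$, one can make $\theta$ as close to $d$ as desired by
choosing first $k$ and then $N$ large.

For $x\in\Om_0$ we let $C_x$ be the member of $\CC$ which contains $x$,
and for $x\notin\Om_0$ we put $C_x=\emptyset$.

\begin{lem}\label{lem:separation}
Let $x\in\Om$, $g,g'\in H_i$ and $\gamma\in B$. If $y\in C_{gx}$ and
$\gamma y\in C_{g'x}$, then $\gamma=g'g^{-1}$. In particular,
$p(1_C)=1$ for every $C\in\CC$.
\end{lem}

\begin{proof}
Both $\gamma^{-1}$ and $gg'^{-1}$ belong to $B$, and
\[
(gx)(\gamma^{-1})=y(\gamma^{-1})=(\gamma y)(e)=(g'x)(e)=(gx)(gg'^{-1}).
\]
As $C_{gx}\ne\emptyset$, the function $gx$ is injective on $B$. Hence
$\gamma^{-1}=gg'^{-1}$. The last assertion follows from the case
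$g=g'=e$.
\end{proof}

\section{Measures near the diagonal}\label{sec:diagonal}

We keep the notation of \ref{sec:shift}, let $\G$ act diagonally on
$\Om\times\Om$, and put
\[
U=\bigcup_{C\in\CC}C\times C=\{(x,y):y\in C_x\}.
\]

\begin{defn}
A finite positive Borel measure $\sigma$ on $\Om\times\Om$ is called
\emph{admissible} if it is concentrated on $U$ and is absolutely
continuous with respect to $\mu\times\nu$, for some probability measure
$\nu$ on $\Om$.
\end{defn}

For an operator $T\colon C(\Om)\to L^\infty(\mu)$, we set
\[
\omega(T)=\sum_{C\in\CC}\int_C T1_C\,d\mu .
\]
The functional $\omega$ is continuous for the point-weak$^*$ topology,
and its value on the inclusion map is $\mu(\Om_0)$. The next result is
our counterpart of \cite[Theorem 3.5]{op}.

\begin{prop}\label{prop:dom}
Let $T\colon C(\Om)\to L^\infty(\mu)$ be a finite rank operator such that
$p(Ta)\le Lp(a)$ for all $a\in C(\Om)$. Then there exist an admissible
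measure $\sigma$ with $\|\sigma\|\ge|\omega(T)|$ and, for every $i$, an
$H_i$-invariant measure $\sigma_i\ge\sigma$ with $\|\sigma_i\|\le L$.
\end{prop}

\begin{proof}
Write $Ta=\sum_{l=1}^n\nu_l(a)f_l$, where the $\nu_l$ are signed
measures and the $f_l$ are bounded Borel functions on $\Om$. Put
$\kappa_x=\sum_lf_l(x)\nu_l$, so that $(Ta)(x)=\kappa_x(a)$. Choose a
$\G$-quasi-invariant probability measure $\nu$ with respect to which all
the $\nu_l$ are absolutely continuous, and define
\[
\sigma=\int_\Om\delta_x\otimes\bigl(1_{C_x}|\kappa_x|\bigr)\,d\mu(x),
\qquad \sigma_i=\bigvee_{h\in H_i}h^{-1}_*\sigma .
\]
The measure $\sigma$ is admissible, and
$|\omega(T)|=|\int\kappa_x(1_{C_x})\,d\mu(x)|\le\|\sigma\|$. Also,
$\sigma_i$ is $H_i$-invariant and dominates $\sigma$. It remains to
estimate its mass.

Put $\rho_{h,x}=h^{-1}_*(1_{C_{hx}}\kappa_{hx})$. Since $\mu$ is
invariant, we have
$h^{-1}_*\sigma=\int\delta_x\otimes|\rho_{h,x}|\,d\mu(x)$. All these
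measures have densities with respect to $\mu\times\nu$, and therefore
\begin{equation}\label{eq:fibre}
\|\sigma_i\|
=\int_\Om\Bigl\|\bigvee_{h\in H_i}|\rho_{h,x}|\Bigr\|\,d\mu(x).
\end{equation}
By the assumption on $T$ and the separability of $C(\Om)$, almost every
$x$ satisfies
\begin{equation}\label{eq:row}
\sum_{h\in H_i}|\kappa_{hx}(a)|\le Lp(a)\qquad\text{for all }a\in C(\Om).
\end{equation}
Fix such an $x$, and let $b_h\in C(\Om)$, $h\in H_i$, be such that
$\sum_h|b_h|\le1$. For $h\in H_i$ and $\e\in\{-1,1\}^{H_i}$, consider
the continuous functions
\[
a_h=1_{C_{hx}}\cdot(b_h\circ h^{-1}),\qquad
a^\e=\sum_{h\in H_i}\e_ha_h .
\]

We claim that $p(a^\e)\le1$. It is enough to show that
\begin{equation}\label{eq:orbit}
\sum_{h\in H_i}\sum_{\gamma\in H_j}|a_h(\gamma y)|\le1
\end{equation}
for every $j$ and every $y\in\Om$. The left hand side depends only on the
orbit $H_jy$, and it vanishes unless this orbit meets one of the sets
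$C_{gx}$, $g\in H_i$. So we may assume that $y\in C_{gx}$. By
Lemma~\ref{lem:separation}, the term indexed by $(h,\gamma)$ vanishes
unless $\gamma=hg^{-1}$, and in that case it is at most
$|b_h(h^{-1}\gamma y)|=|b_h(g^{-1}y)|$. Summing over $h$, we get
\eqref{eq:orbit}.

Denote by $\mathbb E$ the average over all choices of signs $\e$. The
claim and \eqref{eq:row} give
\[
\sum_{h\in H_i}\rho_{h,x}(b_h)=\sum_{h\in H_i}\kappa_{hx}(a_h)
=\mathbb E\sum_{h\in H_i}\e_h\kappa_{hx}(a^\e)\le L .
\]
By \eqref{eq:sup}, the integrand in \eqref{eq:fibre} is thus at most $L$
almost everywhere.
\end{proof}

The copy of $\mu$ on the diagonal is $\G$-invariant, so its restriction
to $U$ has invariant majorants of mass $1$. Admissible measures behave
quite differently.

\begin{prop}\label{prop:mass}
Let $\sigma$ be an admissible measure and, for every $i$, let
$\sigma_i\ge\sigma$ be an $H_i$-invariant measure. Then
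\[
\sum_{i=1}^k\|\sigma_i\|\ge d(k-1)\|\sigma\| .
\]
\end{prop}

\begin{proof}
Make $\G$ into a graph by joining $\gamma$ to $b\gamma$ for
$b\in B\setminus\{e\}$. For $z\in U$, let $S(z)$ be the connected
component of $e$ in the subgraph induced on
$\{\gamma\in\G:\gamma z\in U\}$. For $z\notin U$, put $S(z)=\emptyset$.
Right translations are automorphisms of the graph, so
\begin{equation}\label{eq:cluster}
S(hz)h=S(z)\qquad\text{whenever }h\in B\text{ and }z,hz\in U .
\end{equation}

We first check that, for every fixed $y\in\Om$, the set $S(x,y)$ is
finite for almost every $x$. If $\gamma(x,y)\in U$, then
$x(\gamma^{-1})=y(\gamma^{-1})$. As $\gamma$ varies, these conditions on
$x$ are independent, and each has probability $1/N$. If $S(x,y)$ is
infinite, then for every $n$ it contains a self-avoiding path of length
$n$ starting at $e$. The graph has at most $(|B|-1)^n$ such paths. So the
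probability that $S(x,y)$ is infinite is at most $(|B|-1)^nN^{-n}$ for
every $n$, and it vanishes because $N\ge|B|$.

Let $U_0$ be the Borel set of those $z=(x,y)\in U$ for which $S(z)$ is
finite and $x$ has trivial stabilizer. By Fubini's theorem,
$U\setminus U_0$ is negligible for every measure of the form
$\mu\times\nu$. Hence $\sigma$ is concentrated on $U_0$.

Fix a Borel linear order on $\Om\times\Om$. For $z\in U_0$, let
$r(z)\in\G$ be the unique element such that $r(z)z$ is the least point of
the finite set $S(z)z$. The map $r$ is Borel. If $h\in B$ and
$z,hz\in U_0$, then $S(hz)hz=S(z)z$ by \eqref{eq:cluster}, and thus
\begin{equation}\label{eq:root}
r(z)=r(hz)h .
\end{equation}
For $1\le i\le k$, let $U_i$ be the set of $z\in U_0$ such that the
reduced word of $r(z)$ does not end with a letter from
$H_i\setminus\{e\}$. Every point of $U_0$ belongs to at least $k-1$ of
the sets $U_1,\dots,U_k$.

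If $h\in H_i\setminus\{e\}$, $z\in U_0$ and $hz\in U_i$, then
\eqref{eq:root} shows that the reduced word of $r(z)$ ends with $h$, so
that $z\notin U_i$. It follows that the sets $hU_i$, $h\in H_i$, are
pairwise disjoint. Therefore
$\|\sigma_i\|\ge d\,\sigma_i(U_i)\ge d\,\sigma(U_i)$, and
\[
\sum_{i=1}^k\|\sigma_i\|\ge d\sum_{i=1}^k\sigma(U_i)
\ge d(k-1)\sigma(U_0)=d(k-1)\|\sigma\| .\qedhere
\]
\end{proof}

\section{Main results}\label{sec:main}

Everything stated in the introduction rests on the following inequality,
which is a quantitative form of the Theorem.

\begin{thm}\label{thm:main}
Let $d,k,N$ be as in \textup{\ref{sec:shift}}, and let $\theta$ be given
by \eqref{eq:theta}. If $T\colon C(\Om)\to L^\infty(\mu)$ is a finite
rank operator such that $p(Ta)\le Lp(a)$ for all $a\in C(\Om)$, then
\[
L\ge d\Bigl(1-\frac1k\Bigr)|\omega(T)|
=\theta\,\frac{|\omega(T)|}{\mu(\Om_0)} .
\]
In particular, if the inclusion map is a point-weak$^*$ limit of such
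operators, then $L\ge\theta$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:mass} to the measures given by
Proposition~\ref{prop:dom}. This yields
$kL\ge d(k-1)\|\sigma\|\ge d(k-1)|\omega(T)|$. The last assertion
follows from the continuity of $\omega$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Given $1\le\lambda<D$, choose an integer $d\ge D$, and then $k$ and $N$
such that $\theta>\lambda d/D$. Define
\begin{equation}\label{eq:Dnorm}
\|a\|_D=\max\Bigl\{\|a\|_\infty,\ \frac Dd\,p(a)\Bigr\}.
\end{equation}
This is a weak$^*$ lower semicontinuous lattice norm, and
$\|a\|_\infty\le\|a\|_D\le D\|a\|_\infty$. Moreover,
$\|a\|_D\le p(a)\le(d/D)\|a\|_D$. So an operator of norm at most
$\lambda$ for $\|\cdot\|_D$ has norm at most $L=\lambda d/D$ for $p$.
Since $L<\theta$, the conclusion follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classical}]
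Let $\|\cdot\|_D$ be as above. The Theorem shows at once that
$(C(\Om),\|\cdot\|_D)$ fails the $\lambda$-BAP, and $\Om$ is homeomorphic
to $\{0,1\}^{\mathbb N}$.

By lower semicontinuity, $\|\cdot\|_D$ is the dual of a lattice norm on
$L^1(\mu)$, which is $D$-equivalent to the usual one. Suppose that finite
rank operators $S_\alpha$, of norm at most $\lambda$ for this norm,
converge pointwise to the identity of $L^1(\mu)$. Then the operators
$S_\alpha^*|_{C(\Om)}$ converge to the inclusion in the point-weak$^*$
topology, which contradicts the Theorem. This settles the second case,
as $L^1(\mu)$ is lattice isometric to $L^1[0,1]$.

For $\ell^\infty$, we use periodic points. The group $\G$ is virtually
free, hence residually finite. Let $(\G_n)$ be a decreasing sequence of
normal subgroups of finite index with trivial intersection. Let
$V_n\subset\Om$ be the set of fixed points of $\G_n$, that is, the set of
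functions $\G\to\{1,\dots,N\}$ which factor through $\G/\G_n$. This is a
finite $\G$-invariant set, and we denote by $\mu_n$ its uniform
probability measure. Every finite subset of $\G$ injects into $\G/\G_n$
for large $n$, so $\mu_n\to\mu$ in the weak$^*$ topology.

Let $V$ be the disjoint union of the sets $V_n$. Formulas \eqref{eq:p}
and \eqref{eq:Dnorm} define a lattice norm $\|\cdot\|_D$ on
$\ell^\infty(V)$, which is $D$-equivalent to the usual one. The
restriction map $J\colon C(\Om)\to\ell^\infty(V)$ is contractive for the
norms $\|\cdot\|_D$. Let $\Lim$ denote the limit along a free
ultrafilter. For $b\in\ell^\infty(V)$ and $a\in C(\Om)$, we have
$|\Lim_n\int_{V_n}ba\,d\mu_n|\le\|b\|_\infty\int|a|\,d\mu$. Hence there
is a unique $Pb\in L^\infty(\mu)$ such that
\[
\int_\Om(Pb)a\,d\mu=\Lim_n\int_{V_n}ba\,d\mu_n
\qquad\text{for all }a\in C(\Om).
\]
The map $P$ is positive, unital and $\G$-equivariant. It follows that
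$\sum_{h\in H_i}|Pb|\circ h\le P(\sum_{h\in H_i}|b|\circ h)$, so $P$ is
also contractive for the norms $\|\cdot\|_D$. Finally, $PJ$ is the
inclusion of $C(\Om)$ into $L^\infty(\mu)$. If a net $(S_\alpha)$
witnessed the $\lambda$-BAP of $(\ell^\infty(V),\|\cdot\|_D)$, then the
net $(PS_\alpha J)$ would contradict the Theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lattice}]
The positive AP does not depend on the choice of an equivalent lattice
norm. It also passes to $\ell^2$-sums. Indeed, the projections onto the
first $m$ summands converge to the identity uniformly on compact sets,
and finitely many summands can be treated one at a time.

For $m\ge1$, let $X_m$ be $L^1[0,1]$ with the norm given by
Corollary~\ref{cor:classical} for $\lambda=m$ and $D=m+1$. The
$\ell^2$-sum of the $X_m$ is a separable order continuous Banach lattice
with the positive AP. It fails the BAP by Theorem~\ref{thm:known}(1).

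With the same parameters, let $Z_m=(c_0(V),\|\cdot\|_D)$, where $V$ is as
in the preceding proof. Since the sets $V_n$ are invariant, $Z_m$ is the
$c_0$-sum of the finite dimensional lattices
$(\ell^\infty(V_n),\|\cdot\|_D)$. So
$Z_m^{**}=(\ell^\infty(V),\|\cdot\|_D)$ isometrically, and this space
fails the $m$-BAP. Let $Z$ be the $\ell^2$-sum of the $Z_m$. The unit
vectors form a shrinking $1$-unconditional basis of $Z$, and $Z^{**}$
fails the BAP. Each iterated dual of $Z$ is an $\ell^2$-sum of
$L^1$-spaces, or of $C(K)$-spaces, with equivalent lattice norms. Thus it
has the positive AP.
\end{proof}

Before proving Corollary~\ref{cor:ell1}, we transfer
Theorem~\ref{thm:main} to an arbitrary space $X$ containing $\ell^1$.
Let $d,k,N$ and $0<s\le1$ be given. Choose $(e_n)$ in $X$ satisfying
\eqref{eq:james}, denote by $Y$ its closed linear span, and put
\[
\Sigma=\Bigl\{\sum_n\alpha_ne_n:\alpha_n\ge0,\ \sum_n\alpha_n=1\Bigr\}.
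\]
This set lies in the unit ball of $Y$. Let $(a_n)$ be a dense sequence in
the unit ball of $(C(\Om),p)$, with $a_1=0$. The formula $Qe_n=a_n$
defines an operator $Y\to C(\Om)$ of norm at most $2$ for the sup norm.
By \ref{sec:measures}, it extends to an operator
\[
Q\colon X\to L^\infty(\mu),\qquad \|Q\|\le2 .
\]
We have $p(Qy)\le1$ for $y\in\Sigma$. Conversely, every $a\in C(\Om)$
with $p(a)<1$ belongs to $Q(\Sigma)$. Indeed, successive approximation
gives $a=\sum\alpha_na_n$ with $\alpha_n\ge0$ and $\sum\alpha_n<1$, and
the missing mass can be put on $e_1$. In particular $Q(Y)=C(\Om)$, and by
Lemma~\ref{lem:separation} we can fix $y_C\in\Sigma$ with
$Qy_C=\frac12 1_C$, for every $C\in\CC$. We write $Y_0=Y\cap\ker Q$.

\begin{lem}\label{lem:transfer}
Let $S$ be a bounded finite rank operator on $X$, and let $L,\eta>0$.
Assume that
\begin{enumerate}
\item $p(QSy)\le L$ for all $y\in\Sigma$;
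\item $\|QSy\|_\infty\le\eta\|y\|$ for all $y\in Y_0$; and
\item $\|QSy_C-Qy_C\|_\infty\le\eta$ for all $C\in\CC$.
\end{enumerate}
Then $(1-6\eta)\theta\le L+2d\eta$.
\end{lem}

\begin{proof}
By (2) and \ref{sec:measures}, the operator $QS|_{Y_0}$ has a finite rank
extension $R\colon Y\to L^\infty(\mu)$ with $\|R\|\le2\eta$. The operator
$QS|_Y-R$ vanishes on $Y_0$. By the open mapping theorem, it equals
$TQ|_Y$ for a bounded finite rank operator
$T\colon C(\Om)\to L^\infty(\mu)$. If $p(a)<1$, then $a=Qy$ with
$y\in\Sigma$, and so $p(Ta)\le p(QSy)+p(Ry)\le L+2d\eta$. On the other
hand,
\[
\|T1_C-1_C\|_\infty=2\|QSy_C-Ry_C-Qy_C\|_\infty\le6\eta ,
\]
whence $\omega(T)\ge(1-6\eta)\mu(\Om_0)$. Now apply
Theorem~\ref{thm:main}.
\end{proof}

In part (2) below, the device of adding to a dual norm a multiple of the
distance to a finite dimensional subspace is taken from
\cite{johnson,fj}.

\begin{proof}[Proof of Corollary~\ref{cor:ell1}]
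(1) Choose $d,k,N$ such that $\theta>\lambda$, and take $s=1$. For
$0<\delta\le1$, consider the equivalent norm
\[
\|x\|'=\max\{\delta\|x\|,\ p(Qx)\}
\]
on $X$. It is at most $1$ on $\Sigma$, and it equals $\delta\|\cdot\|$ on
$Y_0$. Hence every finite rank operator of norm at most $\lambda$ on
$(X,\|\cdot\|')$ satisfies conditions (1) and (2) of
Lemma~\ref{lem:transfer}, with $L=\lambda$ and $\eta=\lambda\delta$. If
$(X,\|\cdot\|')$ has the $\lambda$-BAP, then one such operator also
satisfies condition (3), so that
$(1-6\lambda\delta)\theta\le\lambda+2d\lambda\delta$. This is false when
$\delta$ is small.

(2) A norm which fails the MAP fails the $\lambda$-BAP for some
$\lambda>1$, and then every $\lambda$-equivalent norm fails the MAP. This
proves openness. For density, let $\|\cdot\|$ be any equivalent norm on
$X$ and let $t>0$. Fix $d,k,N$, independent of $t$, such that $\theta>1$.
Make the construction which precedes Lemma~\ref{lem:transfer}, with a
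small $s>0$ to be specified, and put
\[
\|x\|'=\|x\|+t\,p(Qx).
\]
By \eqref{eq:james}, there is $u\in X^*$ with $\|u\|\le1+s$ and
$u(e_n)=1$ for all $n$. Denote the dual norm of $\|\cdot\|'$ by the same
symbol, and the associated distance by $\dist'$. The norm
\[
\|f\|''=\|f\|'+s\dist'(f,\R u)
\]
on $X^*$ is weak$^*$ lower semicontinuous, because $\dist'(f,\R u)$ is
the norm of the restriction of $f$ to $\ker u$. So it is the dual of a
norm $\|\cdot\|''$ on $X$. This norm is $(1+s)$-equivalent to
$\|\cdot\|'$, and thus $(1+s)(1+2dt)$-equivalent to $\|\cdot\|$. It
suffices to show that it fails the MAP whenever $s$ is small enough in
terms of $t$.

Suppose that $(S_\alpha)$ is a net of finite rank contractions on
$(X,\|\cdot\|'')$ which converges pointwise to the identity. Then
$S_\alpha^*u\to u$ in the weak$^*$ topology, and
\[
\|S_\alpha^*u\|'+s\dist'(S_\alpha^*u,\R u)\le\|u\|''=\|u\|' .
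\]
Since $\liminf_\alpha\|S_\alpha^*u\|'\ge\|u\|'$, we get
$\dist'(S_\alpha^*u,\R u)\to0$, and consequently $S_\alpha^*u\to u$ in
norm. Put $\beta=3s/t$. Choose $S=S_\alpha$ such that $\|S^*u-u\|\le s$
and $\|QSy_C-Qy_C\|_\infty\le\beta$ for all $C\in\CC$. For $y\in\Sigma$,
we have $u(y)=1$ and $\|y\|\le1$, so
\[
\|Sy\|\ge\frac{u(Sy)}{1+s}\ge\frac{1-s}{1+s}\ge1-2s .
\]
We also have
$\|Sy\|+t\,p(QSy)=\|Sy\|'\le(1+s)(1+t\,p(Qy))$. Subtracting, we obtain
\begin{equation}\label{eq:face}
p(QSy)\le(1+s)p(Qy)+\beta\qquad\text{for all }y\in\Sigma .
\end{equation}

Next, let $y=\sum\alpha_ne_n\in Y_0$, with $\sum|\alpha_n|<1$. Separate
the positive and negative coefficients to write $y=y_+-y_-$, and let
$m_\pm$ be the sum of the coefficients of $y_\pm$. Then $m_++m_-<1$ and
$Qy_+=Qy_-$. Since $p(Qy_+)<1$, there is $w\in\Sigma$ with $Qw=-Qy_+$.
The vectors
\[
v_\pm=\tfrac12\bigl(y_\pm+(1-m_\pm)e_1+w\bigr)
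\]
belong to $\Sigma\cap Y_0$, as does $e_1$, and
$y=2(v_+-v_-)+(m_+-m_-)e_1$. So \eqref{eq:face} gives
$\|QSy\|_\infty\le5\beta$. In view of \eqref{eq:james}, it follows that
$\|QSy\|_\infty\le10\beta\|y\|$ for all $y\in Y_0$.

Thus Lemma~\ref{lem:transfer} applies with $L=1+s+\beta$ and
$\eta=10\beta$, and yields
\[
(1-60\beta)\theta\le1+s+\beta+20d\beta .
\]
Since $\theta>1$ and $\beta=3s/t$, this is false for all small enough
$s$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:converse}]
The implication $(1)\Rightarrow(2)$ is trivial. If (2) holds, then $X^*$
has the AP by Theorem~\ref{thm:known}(3). Moreover, $X$ does not contain
$\ell^1$, by Corollary~\ref{cor:ell1}(1), so $X^*$ has the
Radon--Nikodym property by Theorem~\ref{thm:known}(4). Finally, condition
(3) is invariant under renorming, and so it implies (1) by parts (2) and
(1) of Theorem~\ref{thm:known}.
\end{proof}

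\section{The approximation constant of $(C(\Om),p)$}\label{sec:optimal}

Let $\lambda(d,k,N)$ be the infimum of the numbers $\lambda$ for which
$(C(\Om),p)$ has the $\lambda$-BAP. We show that Theorem~\ref{thm:main}
determines this constant in the limit $N\to\infty$, so that the factor
$d(1-1/k)$ which appears there cannot be improved.

\begin{prop}
One has
\[
d\Bigl(1-\frac1k\Bigr)\mu(\Om_0)\le\lambda(d,k,N)
\le d\Bigl(1-\frac1k\Bigr).
\]
\end{prop}

\begin{proof}
The lower bound is Theorem~\ref{thm:main}. For the upper bound, let
$F\subset\G$ be the set of reduced words with at most $m$ letters. The
set $H_iF$ is the disjoint union of the cosets $H_ig$, where $g\in F$
does not begin with a letter from $H_i\setminus\{e\}$. By symmetry,
\[
|H_iF|=d\Bigl(1+\Bigl(1-\frac1k\Bigr)(|F|-1)\Bigr).
\]
Let $\pi_n\colon\Om\to\Om$ be the map which replaces by $1$ all the
coordinates indexed by words with more than $n$ letters, and put
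\[
(T_na)(x)=\frac1{|F|}\sum_{g\in F}a\bigl(g\,\pi_n(g^{-1}x)\bigr).
\]
The maps $\pi_n$ are continuous, have finite range and converge uniformly
to the identity. So the $T_n$ are positive finite rank operators on
$C(\Om)$ which converge pointwise to the identity. Substituting $g=hg'$,
we get
\[
\sum_{h\in H_i}|(T_na)(hx)|
\le\frac1{|F|}\sum_{g'\in H_iF}\ \sum_{h\in H_i}
\bigl|a\bigl(hg'\,\pi_n(g'^{-1}x)\bigr)\bigr|
\le\frac{|H_iF|}{|F|}\,p(a).
\]
The ratio $|H_iF|/|F|$ tends to $d(1-1/k)$ as $m\to\infty$.
\end{proof}

\begin{rem}
Since $L^\infty(\mu)$ has the AP, every compact operator with values in
it is a norm limit of finite rank operators. Hence
Theorem~\ref{thm:main} holds for compact $T$. Consequently, the lattices
in Corollary~\ref{cor:lattice} which fail the BAP do not even admit a
bounded net of compact operators converging pointwise to the identity.
\end{rem}

\begin{rem}
The lattice structure enters the proof of Corollary~\ref{cor:converse}
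only through Theorem~\ref{thm:known}(4). For a general Banach space $X$
with the MAP in every equivalent norm, the argument shows that $X^*$ has
the AP and that $X$ does not contain $\ell^1$. We do not claim that these
two conditions are sufficient.
\end{rem}

\end{document}
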